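\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\def\ve{\varepsilon}
\def\vp{\varphi}
\def\Ex{{\mathbb E}}
\def\Pr{{\mathbb P}}
\def\R{{\mathbb R}}
\def\ind{{\mathbf 1}}

\begin{document}

\title[Weak and strong moments for images of log-concave vectors]{Comparison of weak and strong moments\\ for nonlinear images of log-concave vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare weak and strong moments, in every norm, for a class of dependent and possibly heavy-tailed random vectors. Their coordinates are randomly signed monotone doubling functions of seminorms of one log-concave vector. We show that the comparison holds for all such functions if and only if the probability that $k$ given seminorms are simultaneously large is exponentially small in $k$. In particular it holds for all regular coordinatewise images of unconditional log-concave vectors. The Lata{\l}a--Strzelecka theorem on independent coordinates is the case of the product exponential measure.
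\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $X$ be a random vector in $\R^n$ and let $T\subset\R^n$ be non-empty. The $L_p$-norm of $\sup_{t\in T}|\langle t,X\rangle|$ dominates both the mean of this supremum and the $L_p$-norm of each single variable $\langle t,X\rangle$. We ask when nothing else contributes, that is, when
\begin{equation}\label{eq:ws}
\Bigl\|\sup_{t\in T}|\langle t,X\rangle|\Bigr\|_p\le
L\Bigl[\Ex\sup_{t\in T}|\langle t,X\rangle|+\sup_{t\in T}\|\langle t,X\rangle\|_p\Bigr]
\quad\mbox{for all $T$ and all $p\ge1$,}
\end{equation}
with $L$ independent of the dimension.

Two large classes of such vectors are known. Extending the Bernoulli case \cite{DMS}, Lata{\l}a and Strzelecka \cite{LS} proved \eqref{eq:ws} for independent centered coordinates with $\|X_i\|_{2p}\le\alpha\|X_i\|_p$, $p\ge2$. For log-concave vectors, \eqref{eq:ws} was proved by Paouris \cite{Pa} for Euclidean balls $T$, conjectured in general by Lata{\l}a \cite{La}, and recently established by Zhang \cite{Zh}. The first class allows tails heavier than exponential, but no dependence. The second allows dependence, but no such tails. Both proofs are tied to their setting: \cite{LS} exchanges single coordinates with independent copies, and \cite{Zh} interpolates affine functions of the vector.

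In this paper we allow dependence and heavy tails at the same time. Let $Y$ be a symmetric log-concave vector in $\R^d$, let $\|\cdot\|_1,\ldots,\|\cdot\|_n$ be seminorms on $\R^d$, and put
\[
R_i:=\|Y\|_i,\qquad\mbox{normalized so that }\Ex R_i=1.
\]
We call nondecreasing functions $\vp_i\colon[0,\infty)\to[0,\infty)$ \emph{$\alpha$-regular} if $\Ex\vp_i(R_i)<\infty$ and
\begin{equation}\label{eq:reg}
\vp_i(2s)\le\alpha\bigl(\vp_i(s)+\Ex\vp_i(R_i)\bigr)\qquad\mbox{for }s\ge0,\ i\le n.
\end{equation}
They need not be convex or continuous. Let $\ve_1,\ldots,\ve_n$ be independent symmetric signs, independent of $Y$. Our main result is as follows.

\begin{theorem}\label{thm:main}
Suppose that for some $\kappa$,
\begin{equation}\label{eq:joint}
\Pr(R_i\ge\kappa\mbox{ for all }i\in J)\le10^{-|J|}\qquad\mbox{for every }J\subset\{1,\ldots,n\}.
\end{equation}
Then for all $\alpha$-regular functions $\vp_i$ the vector $X=(\ve_i\vp_i(R_i))_{i\le n}$ satisfies \eqref{eq:ws} with a constant $L$ depending only on $\alpha$ and $\kappa$.
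\end{theorem}

The joint tail condition \eqref{eq:joint} is also necessary.

\begin{theorem}\label{thm:conv}
Suppose that $(\ve_i\vp_i(R_i))_{i\le n}$ satisfies \eqref{eq:ws} with one constant $L$ for all $2$-regular functions $\vp_i$. Then \eqref{eq:joint} holds with $\kappa$ depending only on $L$.
\end{theorem}

For nonnegative coefficients no condition of this kind is needed.

\begin{theorem}\label{thm:pos}
Let $Y$ be any symmetric log-concave vector and let $\vp_i$ be $\alpha$-regular. Then for every non-empty $U\subset[0,\infty)^n$ and $p\ge1$,
\[
\Bigl\|\sup_{u\in U}\sum_iu_i\vp_i(R_i)\Bigr\|_{2p}\le C(\alpha)\Bigl[\Ex\sup_{u\in U}\sum_iu_i\vp_i(R_i)+\sup_{u\in U}\Bigl\|\sum_iu_i\vp_i(R_i)\Bigr\|_p\Bigr].
\]
\end{theorem}

Recall that a vector, a set or a seminorm is \emph{unconditional} if it is invariant under changes of signs of the coordinates.

\begin{corollary}\label{cor:ex}
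Inequality \eqref{eq:ws} holds for the following vectors $X$.
\begin{enumerate}
\item[(i)] $X_i=\sgn(Y_i)\vp_i(|Y_i|)$, where $Y$ is any unconditional log-concave vector with $\Ex|Y_i|=1$ and the $\vp_i$ are $\alpha$-regular. Here $L=C(\alpha)$.
\item[(ii)] $X_i=\ve_i\vp_i(|Y_i|)$, where $Y$ is symmetric and log-concave, $\Ex|Y_i|=1$, $\Ex e^{\langle t,Y\rangle}\le e^{\beta|t|^2}$ for all $t$, and the $\vp_i$ are $\alpha$-regular. Here $L=C(\alpha,\beta)$.
\item[(iii)] $X$ is uniform on the (in general non-convex) body $\{x\colon(|x_i|^{1/m})_{i\le n}\in K\}$, where $K$ is an unconditional convex body and $m$ is a positive integer. Here $L=C(m)$.
\item[(iv)] The $X_i$ are independent, symmetric and $\|X_i\|_{2p}\le\alpha\|X_i\|_p<\infty$ for $p\ge2$. Here $L=C(\alpha)$.
\end{enumerate}
\end{corollary}

Part (iv) is the theorem of \cite{LS} (the centered case follows by the usual symmetrization). We obtain it as the special case of (i) in which $Y$ has the product exponential law. As in \cite{LS}, the moment bound leads to a tail bound.

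\begin{corollary}\label{cor:tail}
Under the assumptions of Theorem \ref{thm:main} there is $K=C(\alpha,\kappa)$ such that for all $T$ and $u>0$,
\[
\Pr\Bigl(\sup_{t\in T}|\langle t,X\rangle|>K\Bigl[u+\Ex\sup_{t\in T}|\langle t,X\rangle|\Bigr]\Bigr)\le K\sup_{t\in T}\Pr(|\langle t,X\rangle|\ge u).
\]
\end{corollary}

\begin{remark}
Uncorrelated coordinates are not enough for \eqref{eq:joint}. Let $Y$ be a two-sided exponential variable of variance one in the direction $(1,\ldots,1)/\sqrt n$, plus an independent standard Gaussian vector in the orthogonal hyperplane. All its coordinates exceed $\kappa$ with probability at least $\exp(-C(\kappa+\sqrt{\log n})\sqrt n)$. By Theorem \ref{thm:conv}, the dimension-free inequality of \cite{Zh} does not pass to the signed regular images of this isotropic vector.
\end{remark}

\begin{remark}
The proofs use several ideas from elsewhere. The starting point is Zhang's comparison of information budgets \cite{Zh}. We turn it into a coupling with log-concave conditional laws, which controls all monotone functions of seminorms at once. Couplings with log-concave conditional laws were used in the Gaussian case by Hua, Song and Tudose \cite{HST}. The reduction to unconditional sets and a mixed Bernoulli term follows \cite{LS}. To bound that term without independence, we plant the large coordinates in a sparse random set and resample from the posterior. This device comes from the proof of the spread lemma in \cite{MNSZ} and is related to the work of Park and Pham \cite{PP}.
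\end{remark}

{\bf Open questions.} All our bounds have a constant in front of the mean. They do not settle the conjectures of Lata{\l}a and Wojtaszczyk \cite{LW} on the concentration of norms and on infimum convolution for log-concave measures. We also do not know a criterion for \eqref{eq:ws} for one fixed choice of the functions $\vp_i$ when \eqref{eq:joint} fails.

\medskip

Section 2 contains the coupling and the proof of Theorem \ref{thm:pos}. Theorem \ref{thm:main} is proved for unconditional sets in Section 3 and in general in Section 4. The corollaries are derived in Section 5, and Theorem \ref{thm:conv} in Section 6.

\medskip

The letters $C,c$ stand for positive universal constants, and $C(\cdot)$ for constants depending only on the listed parameters. They may change from line to line. We write $H(\cdot|\cdot)$ for relative entropy and $I(\cdot\,;\cdot)$ for mutual information. We shall use the standard inequalities
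\begin{equation}\label{eq:ent}
\int g\,d\pi\le H(\pi|\mu)+\log\int e^g\,d\mu,\qquad
\pi(A)\log\frac1{\mu(A)}\le H(\pi|\mu)+\log2.
\end{equation}

\section{The case of nonnegative coefficients}

We begin with some reductions, valid for Theorems \ref{thm:main} and \ref{thm:pos}. By monotone convergence, $T$ and $U$ may be taken finite, and we may add $0$ to $T$.

Next, we may assume that the law $\mu$ of $Y$ has a density and compact support. Indeed, restrict to the span of the support, condition on a large Euclidean ball, and rescale the seminorms and the arguments of the $\vp_i$. Then \eqref{eq:reg} holds with $2\alpha$, and \eqref{eq:joint} holds with $2\kappa$ and with $9$ in place of $10$. All moments converge as the ball grows. From now on \eqref{eq:joint} is used with the base $9$, and we assume $\kappa\ge17$.

Finally, rescaling the coefficients and discarding null coordinates, we may assume $\Ex\vp_i(R_i)=1$. Replace $\vp_i$ by $\vp_i+1$. This does not decrease the left-hand sides in the two theorems (in \eqref{eq:ws}, by the contraction principle). By Jensen's inequality it at most doubles the right-hand sides. So, after changing $\alpha$, we have $\alpha\ge2$ and
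\begin{equation}\label{eq:norm}
\vp_i(2s)\le\alpha\vp_i(s),\qquad1\le\vp_i(s)\le C(\alpha)(1+s)^r,\qquad r:=\log_2\alpha.
\end{equation}
For the last bound note that $\Ex R_i^2\le C$ by Borell's lemma, so $\Pr(R_i\ge1/2)\ge c$ and $\vp_i(1/2)\le C$. We write $f_i(y):=\vp_i(\|y\|_i)$.

Let
\[
\Lambda^*(z):=\sup_\xi\bigl(\langle\xi,z\rangle-\log\Ex e^{\langle\xi,Y\rangle}\bigr).
\]
This function is convex and vanishes at $0$. By \eqref{eq:ent}, $\Lambda^*(z)\le H(\pi|\mu)$ whenever $\pi$ has barycenter $z$. If $\Lambda^*(z)<\infty$, then $z$ is interior to the support of $\mu$ and the supremum is attained. The corresponding exponential tilt $\pi_z$ of $\mu$ is log-concave, has barycenter $z$, and satisfies $H(\pi_z|\mu)=\Lambda^*(z)$.

By Gr\"unbaum's inequality, a real log-concave variable is at least its mean with probability at least $1/e$ (see \cite{LV}). Applied to a norming functional, this shows that every log-concave law $\eta$ with barycenter $b$ satisfies
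\begin{equation}\label{eq:gr}
\eta\{y\colon\|y\|_i\ge\|b\|_i\}\ge1/e\qquad\mbox{for all }i.
\end{equation}

The following inequality is \cite[Proposition 2.2]{Zh}, specialized to linear functions.

\begin{theorem}[Zhang]\label{thm:zh}
Let $\mu$ be a compactly supported log-concave law and $D=H(\nu|\mu)<\infty$. Let $\rho$ be a law on a finite set and $(\theta_l)$ vectors indexed by this set. Define
\[
\mathcal R_\xi(h):=\sup\{\Ex\langle\theta_\ell,W\rangle\colon\ \ell\sim\rho,\ W\sim\xi,\ I(\ell;W)\le h\}.
\]
Then $\mathcal R_\nu(h+\delta)-\mathcal R_\nu(\delta)\le(1+D/\delta)(\mathcal R_\mu(h)-\mathcal R_\mu(0))$ for all $h\ge0$ and $\delta>0$.
\end{theorem}

\begin{proposition}\label{prop:coupling}
Let $\nu=\sum_l\rho_l\nu_l$ be a finite mixture with positive weights, $D=H(\nu|\mu)<\infty$, and let $y_l$ be the barycenter of $\nu_l$. Then there are log-concave laws $\mu_l$ with barycenters $b_l$, and vectors $z_l$, such that
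\[
y_l=2b_l+z_l,\qquad\sum_l\rho_l\mu_l=\mu,\qquad\sum_l\rho_l\Lambda^*(z_l)\le2D.
\]
\end{proposition}

\begin{proof}
Let $\mathcal B$ be the set of tuples $(b_l)$ of barycenters of arbitrary laws $\mu_l$ with $\sum\rho_l\mu_l=\mu$. Let $\mathcal Z:=\{(z_l)\colon\sum\rho_l\Lambda^*(z_l)\le2D\}$. Both sets are convex and compact and contain $0$. We claim that $(y_l)\in2\mathcal B+\mathcal Z$.

If $D=0$, then $(y_l)\in\mathcal B$. Otherwise apply Theorem \ref{thm:zh} with $\delta=D$ and with $h$ the Shannon entropy of $\rho$. Since $\mathcal R_\mu(0)=0$, we get
\[
\sum_l\rho_l\langle\theta_l,y_l\rangle\le\mathcal R_\nu(D)+2\mathcal R_\mu(h).
\]
The conditional laws $\xi_l$ of a coupling admissible for $\mathcal R_\nu(D)$ satisfy
$\sum\rho_lH(\xi_l|\mu)=I(\ell;W)+D\le2D$, so their barycenters form a point of $\mathcal Z$. Thus the right-hand side is at most the support function of $2\mathcal B+\mathcal Z$ at $(\rho_l\theta_l)$. The claim follows by separation.

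It remains to realize a given $(b_l)\in\mathcal B$ by log-concave laws. Consider
\[
\Psi(a,\theta):=\int\log\sum_l\rho_le^{a_l+\langle\theta_l,y\rangle}\,d\mu(y)-\sum_l\rho_l\bigl(a_l+\langle\theta_l,b_l\rangle\bigr).
\]
The last sum is at most $\int\max_l(a_l+\langle\theta_l,y\rangle)\,d\mu$, so $\Psi\ge\log\min_l\rho_l$. As $\Psi$ is smooth and bounded below, its gradient tends to zero along some sequence. The functions
\[
q_l(y):=\frac{\rho_le^{a_l+\langle\theta_l,y\rangle}}{\sum_j\rho_je^{a_j+\langle\theta_j,y\rangle}}
\]
are log-concave and sum to $1$. Along our sequence, $\int q_l\,d\mu\to\rho_l$ and $\int yq_l\,d\mu\to\rho_lb_l$. Take for $\mu_l$ the weak limits of $q_l\mu/\rho_l$ along a subsequence.
\end{proof}

Fix a finite Borel partition of the support of $\mu$ into \emph{cells} of diameter at most $1$ in each seminorm $\|\cdot\|_i$.

\begin{lemma}\label{lem:point}
Let $\mu(A)\ge e^{-q}$ and let $F\ge0$ be a Borel function. Then there are $x\in A$, $z\in\R^d$ and a log-concave law $\eta$ with barycenter $b$ such that
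\[
\int F\,d\eta\le4\Ex F(Y),\qquad\Lambda^*(z)\le4q,\qquad\|x\|_i\le2\|b\|_i+\|z\|_i+1\quad\mbox{for all }i.
\]
\end{lemma}

\begin{proof}
Decompose $\nu=\mu(\cdot|A)$ according to the cells and apply Proposition \ref{prop:coupling}, with $D\le q$. By Markov's inequality, the indices with $\int F\,d\mu_l>4\Ex F(Y)$ or $\Lambda^*(z_l)>4q$ have $\rho$-measure at most $3/4$. Take any other index and a point $x\in A$ in its cell.
\end{proof}

The next lemma uses only that the $\vp_i$ are nonnegative, nondecreasing and satisfy $\vp_i(2s)\le\alpha\vp_i(s)$.

\begin{lemma}\label{lem:z}
Let $G=\sum_iu_if_i$ with $u_i\ge0$. For $p\ge1$ and $\Lambda^*(z)<\infty$,
\[
G(z)\le C\alpha\max\{1,\Lambda^*(z)/p\}^r\,\|G(Y)\|_p.
\]
\end{lemma}

\begin{proof}
For $\lambda\ge1$ we have $G(z)\le\alpha\lambda^rG(z/\lambda)$ and $\Lambda^*(z/\lambda)\le\Lambda^*(z)/\lambda$. So we may assume $\Lambda^*(z)\le p$. The function
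$y\mapsto\sum_iu_if_i(z)\ind_{\{\|y\|_i\ge\|z\|_i\}}$
is at most $\min\{G(y),G(z)\}$. By \eqref{eq:gr} its $\pi_z$-mean is at least $G(z)/e$. Hence the set $A=\{G\ge G(z)/6\}$ has $\pi_z(A)\ge1/e-1/6\ge1/5$. Now \eqref{eq:ent} gives $\mu(A)\ge e^{-9p}$, so $\|G(Y)\|_p\ge e^{-9}G(z)/6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
Put $F=\max_{u\in U}\sum u_if_i$ and $s=\max_{u\in U}\|\sum u_if_i(Y)\|_p$. Suppose that $q\ge p$ and $\mu(F\ge\tau)\ge e^{-q}$. Apply Lemma \ref{lem:point} to $A=\{F\ge\tau\}$, and let $u$ attain the maximum at $x$. By \eqref{eq:norm},
\[
\tau\le\alpha^2\sum_iu_i\bigl(f_i(b)+f_i(z)+\vp_i(1)\bigr).
\]
By \eqref{eq:gr}, $\sum u_if_i(b)\le e\int F\,d\eta\le4e\,\Ex F(Y)$. By \eqref{eq:norm}, $\sum u_i\vp_i(1)\le C(\alpha)\Ex F(Y)$. Together with Lemma \ref{lem:z} this gives
\[
\tau\le C(\alpha)\bigl(\Ex F(Y)+(q/p)^rs\bigr).
\]
Thus $F(Y)$ is stochastically dominated by $C(\alpha)(\Ex F(Y)+(1+\mathcal E/p)^rs)$, where $\mathcal E$ is a standard exponential variable. Finally, $\|(1+\mathcal E/p)^r\|_{2p}\le(1+2r)^r$.
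\end{proof}

\section{The case of unconditional sets}

We first show that \eqref{eq:joint} improves itself at higher levels.

\begin{lemma}\label{lem:boost}
Condition \eqref{eq:joint}, with the base $9$, implies
\begin{equation}\label{eq:count}
|\{i\colon\|z\|_i\ge\lambda\}|\le7\kappa\Lambda^*(z)/\lambda\qquad\mbox{for }z\in\R^d,\ \lambda\ge\kappa.
\end{equation}
In turn, \eqref{eq:count} with $\kappa\ge17$ implies that for every $J$,
\begin{equation}\label{eq:boost}
\Pr(R_i\ge\lambda\mbox{ for all }i\in J)\le\exp\Bigl(-\frac{\lambda|J|}{112\kappa}\Bigr)\qquad\mbox{for }\lambda\ge2\kappa.
\end{equation}
\end{lemma}

\begin{proof}
Write $N_{J,\lambda}(y):=|\{i\in J\colon\|y\|_i\ge\lambda\}|$. Let $\Lambda^*(z)<\infty$ and $J=\{i\colon\|z\|_i\ge\kappa\}$. By \eqref{eq:gr}, $\int N_{J,\kappa}\,d\pi_z\ge|J|/e$. Expanding a product, we get $\Ex2^{N_{J,\kappa}(Y)}\le(10/9)^{|J|}$. So \eqref{eq:ent} yields
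\[
\Lambda^*(z)\ge\Bigl(\frac{\log2}e-\log\frac{10}9\Bigr)|J|\ge\frac{|J|}7.
\]
Applying this to $\kappa z/\lambda$ gives \eqref{eq:count}.

For the second part, let the event in \eqref{eq:boost} have probability $e^{-q}>0$. Apply Lemma \ref{lem:point} to it, with $F=\sum_{i\in J}\|\cdot\|_i$. Then $\sum_{i\in J}\|b\|_i\le4|J|$, so $\|b\|_i\le8$ for at least half of the $i\in J$. For these indices $\|z\|_i\ge\lambda-17\ge\lambda/2$. By \eqref{eq:count}, $|J|/2\le56\kappa q/\lambda$.
\end{proof}

Expanding a product once more, we deduce from \eqref{eq:boost} that
\begin{equation}\label{eq:mgf}
\Ex\exp\Bigl(\frac\lambda{112\kappa}N_{J,\lambda}(Y)\Bigr)\le2^{|J|}\qquad\mbox{for }\lambda\ge2\kappa.
\end{equation}

From now on $k:=\lceil p\rceil\le2p$. Dropping the indices outside $J$ by Jensen's inequality and fixing the signs on $J$, we see that
\begin{equation}\label{eq:top}
\sum_{i\in J}|a_i|\le4\Bigl\|\sum_ia_i\ve_i\Bigr\|_p\qquad\mbox{for }|J|\le k.
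\end{equation}

\begin{proposition}\label{prop:unc}
Theorem \ref{thm:main} holds for unconditional sets $T$.
\end{proposition}

\begin{proof}
Here $\sup_{t\in T}|\langle t,X\rangle|=\sup_{t\in T}\sum|t_i|f_i(Y)$, and $f_i\ge1$. By Theorem \ref{thm:pos} it suffices to show that for $u_i\ge0$,
\begin{equation}\label{eq:l1}
\Bigl\|\sum_iu_if_i(Y)\Bigr\|_p\le C(\alpha,\kappa)\sum_iu_i+4\|\langle u,X\rangle\|_p.
\end{equation}

Put $\lambda_j=224\kappa r2^j$ for $j\ge0$. By \eqref{eq:norm},
\[
\prod_{i\in J}f_i\le C(\alpha,\kappa)^{|J|}\exp\Bigl(r\sum_{j\ge0}N_{J,\lambda_j}\Bigr).
\]
H\"older's inequality with exponents $2^{j+1}$ and \eqref{eq:mgf} give $\Ex\prod_{i\in J}f_i(Y)\le C(\alpha,\kappa)^{|J|}$.

Let $a_i=u_if_i(Y)$ and let $V$ be the sum of all but the $k$ largest $a_i$. After deleting fewer than $k$ terms, the remaining ones sum to at least $V$. Hence
\[
\Ex V^k\le\Ex\sum_{i_1,\ldots,i_k\text{ distinct}}a_{i_1}\cdots a_{i_k}\le\Bigl(C(\alpha,\kappa)\sum_iu_i\Bigr)^k.
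\]
The $k$ largest terms are bounded by \eqref{eq:top}, applied conditionally on $Y$. This proves \eqref{eq:l1}.
\end{proof}

\section{Planting argument}

Fix a finite set $T\ni0$, $T\ne\{0\}$, and $p\ge1$. Put
\[
S:=\Ex\max_{t\in T}|\langle t,X\rangle|,\qquad\sigma:=S+\max_{t\in T}\|\langle t,X\rangle\|_p,\qquad a:=\sigma/p.
\]
The main step is the following dependent version of \cite[Proposition 3.1]{LS}.

\begin{proposition}\label{prop:mixed}
We have
\[
\Ex_Y\max_{t\in T}\Bigl(\Ex_\ve\Bigl|\sum_it_i\ve_if_i(Y)\Bigr|^p\Bigr)^{1/p}\le C(\alpha,\kappa)\sigma.
\]
\end{proposition}

A \emph{$\delta$-random set} $\Gamma\subset\{1,\ldots,n\}$ contains each index independently with probability $\delta$. Let $Y^*\sim\mu$ be independent of $\Gamma$, and let $h$ be $1$-Lipschitz with $h(0)=0$. Symmetrization in $\Gamma$ and the contraction principle \cite[Theorem 4.12]{LT}, applied conditionally on $Y^*$, give
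\begin{equation}\label{eq:sel}
\Ex\max_{t\in T}\Bigl|\sum_{i\in\Gamma}h(t_if_i(Y^*))-\delta\sum_{i=1}^nh(t_if_i(Y^*))\Bigr|\le4S.
\end{equation}
So, up to an error of order $S$, the set $\Gamma$ carries a fraction $\delta$ of every such sum. The next lemma lets us find a $t$ for which $\Gamma$ carries a fraction independent of $\delta$, unless the sums are already under control.

\begin{lemma}\label{lem:plant}
Let $y\mapsto J(y)\subset\{1,\ldots,n\}$ be a Borel map, $\delta\in(0,1)$ and $D:=\log(1/\delta)\,\Ex|J(Y)|$. One can define $Y\sim\mu$, random sets $\Gamma,J'$ and random vectors $Z,Y^*$ on one probability space so that the following hold.
\begin{enumerate}
\item[(a)] $\Gamma$ is $\delta$-random, and $Y^*\sim\mu$ is independent of $\Gamma$.
\item[(b)] $J'$ has the law of $J(Y)$, $I(J';Y)\le D$ and $\Ex\Lambda^*(Z)\le2D$.
\item[(c)] Let $B:=J'\cup\{i\colon\|Y\|_i<2\|Z\|_i+2\}$. Then $J(Y)\setminus B\subset\Gamma$ and
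\[
\Pr\bigl(\|Y^*\|_i\ge\|Y\|_i/4\bigm|Y,\Gamma,J',Z\bigr)\ge1/e\qquad\mbox{on the event }\{i\notin B\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y'\sim\mu$ be independent of a $\delta$-random set $\Gamma$. Put $J'=J(Y')$ and $\Delta=\Gamma\cup J'$. Given $(Y',\Gamma)$, draw $Y$ from the conditional law of $Y'$ given $\Delta$. Then $(Y,\Delta)$ has the law of $(Y',\Delta)$. In particular $Y\sim\mu$ and $J(Y)\subset\Gamma\cup J'$.

Given $Y'$, the law of $\Delta$ has entropy $|J'|\log(1/\delta)$ relative to the law of $\Gamma$. By data processing,
\[
I(Y;(\Gamma,J'))\le I(Y;\Delta)=I(Y';\Delta)\le D.
\]

For each value of $\Gamma$, decompose the conditional law $\nu^\Gamma$ of $Y$ according to the cells. Proposition \ref{prop:coupling} provides $\mu_l^\Gamma$, $b_l^\Gamma$ and $z_l^\Gamma$. Let $\ell$ be the cell containing $Y$ and put $Z=z_\ell^\Gamma$. Given all the previous variables, draw $Y^*$ from $\mu_\ell^\Gamma$.

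The conditional law of $Y^*$ given $\Gamma$ is $\mu$, which proves (a). Also
$\Ex\Lambda^*(Z)\le2\Ex H(\nu^\Gamma|\mu)=2I(Y;\Gamma)\le2D$, which proves (b). Finally $\|Y\|_i\le2\|b_\ell^\Gamma\|_i+\|Z\|_i+1$. So $\|b_\ell^\Gamma\|_i\ge\|Y\|_i/4$ for $i\notin B$, and (c) follows from \eqref{eq:gr}.
\end{proof}

We apply this lemma twice. The first application counts the terms above a given level. For $b>0$ let
\[
n_b(t,y):=|\{i\colon|t_i|f_i(y)\ge b\}|.
\]

\begin{lemma}\label{lem:levels}
There is $M=C(\alpha,\kappa)\ge1$ such that, with
\[
P_b(t):=2\sum_i\min\{(M|t_i|/b)^3,1\},\qquad\Phi_b(y):=\max_{t\in T}\bigl(n_b(t,y)-P_b(t)\bigr),
\]
we have $\Ex\Phi_b(Y)\le C(\alpha)S/b$ for every $b>0$.
\end{lemma}

\begin{proof}
Put $\gamma=2\alpha^2$, $\delta=1/(8e\gamma^3)$ and $\lambda=560\kappa\log(1/\delta)$. By \eqref{eq:norm} we may choose $M=C(\alpha,\kappa)$ with $M\ge\max_i\vp_i(\lambda)$. Note that $0\le\Phi_b\le n$, since $0\in T$. Let $t=t(y)$ attain $\Phi_b(y)$ and define
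\[
J(y):=\{i\colon|t_i|<b/M,\ |t_i|f_i(y)\ge b\}.
\]
Then $\|y\|_i\ge\lambda$ for $i\in J(y)$. At most $P_b(t)/2$ indices have $|t_i|\ge b/M$, so
\begin{equation}\label{eq:J}
|J(y)|\ge\Phi_b(y)+P_b(t(y))/2.
\end{equation}

Apply Lemma \ref{lem:plant} and write $J=J(Y)$, $t=t(Y)$. Use \eqref{eq:ent} for the joint law of $(J',Y)$ against the product of its marginals. With \eqref{eq:mgf} this gives
\[
\Ex|J\cap J'|\le\Ex N_{J',\lambda}(Y)\le\frac{112\kappa}\lambda\bigl(D+\Ex|J|\log2\bigr)\le\frac{224\kappa D}\lambda.
\]
The other elements of $J\cap B$ satisfy $\|Z\|_i\ge\lambda/4$. By \eqref{eq:count} their expected number is at most $56\kappa D/\lambda$. By the choice of $\lambda$ we get $\Ex|J\cap B|\le\Ex|J|/2$. Part (c) of Lemma \ref{lem:plant} now gives
\[
\Ex|J|\le2e\,\Ex|\{i\in\Gamma\colon|t_i|f_i(Y^*)\ge b/\alpha^2\}|.
\]

Let $b'=b/\gamma$, so that $b/\alpha^2=2b'$. By \eqref{eq:sel} with $h(x)=\min\{(|x|-b')_+,b'\}$,
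\[
\Ex|J|\le2e\bigl(\delta\,\Ex n_{b'}(t,Y^*)+4S/b'\bigr).
\]
Moreover, by \eqref{eq:J},
\[
n_{b'}(t,Y^*)\le\Phi_{b'}(Y^*)+\gamma^3P_b(t)\le\Phi_{b'}(Y^*)+2\gamma^3|J|.
\]
Since $4e\delta\gamma^3=1/2$, the last term can be absorbed on the left. Using \eqref{eq:J} again, we obtain
\[
b\,\Ex\Phi_b(Y)\le b\,\Ex|J|\le\tfrac12\,b'\,\Ex\Phi_{b'}(Y)+16e\gamma S.
\]
Iterating this inequality and using $\Phi_b\le n$, we get $b\,\Ex\Phi_b(Y)\le32e\gamma S$.
\end{proof}

Let $(t_j^*)$ be the nonincreasing rearrangement of $(|t_i|)$. Hitczenko's inequality \cite{Hi} gives $\sqrt p\,(\sum_{j>p}(t_j^*)^2)^{1/2}\le C\|\sum t_i\ve_i\|_p$. As $f_i\ge1$, the last norm is at most $\sigma$ for $t\in T$. Therefore $\sum_i\min\{t_i^2,a^2\}\le Cpa^2$ on $T$. In particular $P_a(t)\le CM^2p$, and Lemma \ref{lem:levels} yields
\begin{equation}\label{eq:na}
\Ex\max_{t\in T}n_a(t,Y)\le K_0k,\qquad K_0=C(\alpha,\kappa).
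\end{equation}
Next, $\int_0^a2b\min\{(x/b)^3,1\}\,db\le3\min\{x^2,a^2\}$ for $x\ge0$. So the function
\[
Q(y):=\max_{t\in T}\sum_i\min\{t_i^2f_i(y)^2,a^2\}=\max_{t\in T}\int_0^a2b\,n_b(t,y)\,db
\]
satisfies
\begin{equation}\label{eq:Q}
\Ex Q(Y)\le C(\alpha)aS+CM^2pa^2\le C(\alpha,\kappa)pa^2.
\end{equation}

The second application of Lemma \ref{lem:plant} bounds the $k$ largest terms.

\begin{lemma}\label{lem:topk}
Let $G_J(y):=\max_{t\in T}\sum_{i\in J}|t_i|f_i(y)$ and $F:=\max_{|J|\le k}G_J$. Then $\|F(Y)\|_2\le C(\alpha,\kappa)\sigma$.
\end{lemma}

\begin{proof}
Let $m=\Ex F(Y)$. Theorem \ref{thm:pos} with $p=1$ gives $\|F(Y)\|_2\le C(\alpha)m$, so it suffices to bound $m$. By the Cauchy--Schwarz inequality there is $\eta=\eta(\alpha)>0$ such that
\begin{equation}\label{eq:ui}
\Ex F(Y)\ind_\Omega\le m/20\qquad\mbox{whenever }\Pr(\Omega)\le\eta.
\end{equation}

Fix $J$ with $|J|\le k$. By \eqref{eq:top},
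\begin{equation}\label{eq:fixed}
\Bigl\|\sum_{i\in J}|t_i|f_i(Y)\Bigr\|_p\le4\sigma\qquad\mbox{for }t\in T.
\end{equation}
The dual ball of the seminorm $x\mapsto\max_t\sum_{i\in J}|t_ix_i|$ on $\R^J$ is the convex hull of the vectors $(\pm t_i)_{i\in J}$. It has a $1/2$-net, in its own norm, of at most $5^k$ points. Hence
\begin{equation}\label{eq:GJ}
\|G_J(Y)\|_p\le2\cdot5^{k/p}\cdot4\sigma\le200\sigma.
\end{equation}

Now let $t(y)$ and $J(y)$ attain $F(y)$. Apply Lemma \ref{lem:plant} with $\delta$ defined by $\alpha^2\delta(1+K_0/\eta)=1/20$. Then $D\le2p\log(1/\delta)$. Write $t=t(Y)$, $J=J(Y)$ and $w_i=|t_i|f_i(Y)$. By the definition of $B$,
\[
\sum_{i\in J\cap B}w_i\le G_{J'}(Y)+\alpha^2\sum_{i\in J}|t_i|\bigl(f_i(Z)+\vp_i(1)\bigr).
\]
For $K>1$, \eqref{eq:GJ}, \eqref{eq:ent} and Markov's inequality give
\[
\Pr\bigl(G_{J'}(Y)>200K\sigma\bigr)\le\frac{D+\log2}{p\log K},\qquad
\Pr\bigl(\Lambda^*(Z)>Kp\bigr)\le\frac{2D}{Kp}.
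\]
Choose $K=C(\alpha,\kappa)$ so that these two bounds sum to at most $\eta$. Outside the two events, Lemma \ref{lem:z}, \eqref{eq:norm} and \eqref{eq:fixed} show that $\sum_{i\in J\cap B}w_i\le C(\alpha,\kappa)\sigma$. Put
\[
W:=\sum_{i\in J\setminus B}w_i\ind_{\{\|Y^*\|_i\ge\|Y\|_i/4\}}.
\]
By Lemma \ref{lem:plant}(c) and \eqref{eq:ui},
\begin{equation}\label{eq:Wlow}
\Ex W\ge\frac1e\,\Ex\sum_{i\in J\setminus B}w_i\ge\frac m3-C(\alpha,\kappa)\sigma.
\end{equation}

For an upper bound let $h(x)=(|x|-a)_+$. We have $W\le F(Y)$. Since $J\setminus B\subset\Gamma$, also
\[
W\le\alpha^2\Bigl(ka+\sum_{i\in\Gamma}h(t_if_i(Y^*))\Bigr).
\]
By \eqref{eq:na}, $n_a(t,Y^*)\le K_0k/\eta$ outside an event of probability at most $\eta$. When this holds, splitting the nonzero terms into groups of at most $k$ gives
\[
\sum_{i=1}^nh(t_if_i(Y^*))\le(1+K_0/\eta)F(Y^*).
\]
Thus \eqref{eq:ui} and \eqref{eq:sel} yield
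\[
\Ex W\le\frac m{20}+\alpha^2\bigl(2\sigma+\delta(1+K_0/\eta)m+4S\bigr)\le\frac m{10}+6\alpha^2\sigma.
\]
Comparing with \eqref{eq:Wlow}, we get $m\le C(\alpha,\kappa)\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mixed}]
Fix $y$ and $t\in T$. The $k$ largest numbers $|t_i|f_i(y)$ sum to at most $F(y)$, and each of the others is at most $F(y)/k$. Applying Khintchine's inequality to the latter, we get
\[
\Bigl(\Ex_\ve\Bigl|\sum_it_i\ve_if_i(y)\Bigr|^p\Bigr)^{1/p}\le F(y)+\Bigl(1+\frac{F(y)}{ka}\Bigr)\sqrt{pQ(y)}.
\]
Since $ka\ge pa=\sigma$, the assertion follows from the Cauchy--Schwarz inequality, \eqref{eq:Q} and Lemma \ref{lem:topk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the unconditional seminorm
\[
N(x):=\Ex_\ve\max_{t\in T}\Bigl|\sum_it_i\ve_ix_i\Bigr|+\max_{t\in T}\Bigl(\Ex_\ve\Bigl|\sum_it_i\ve_ix_i\Bigr|^p\Bigr)^{1/p}.
\]
By \cite{DMS}, the Bernoulli vector satisfies \eqref{eq:ws} with a universal constant. Applying this conditionally on $Y$ gives
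\[
\Bigl\|\max_{t\in T}|\langle t,X\rangle|\Bigr\|_p\le C\|N(X)\|_p.
\]
The dual ball $T'$ of $N$ is unconditional. Since $N(x)\le2\max_t\sum|t_ix_i|$, it lies in twice the convex hull of the vectors $(\pm t_i)_{i\le n}$, $t\in T$. As $X$ is unconditional, $\sup_{u\in T'}\|\langle u,X\rangle\|_p\le2\sigma$. Propositions \ref{prop:unc} and \ref{prop:mixed} now give
\[
\|N(X)\|_p\le C(\alpha,\kappa)\bigl(\Ex N(X)+2\sigma\bigr)\le C(\alpha,\kappa)\sigma.\qedhere
\]
\end{proof}

\section{From the main theorem to the examples\\ and to comparison of tails}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(i) The signs of the $Y_i$ form a Bernoulli sequence independent of $(|Y_i|)$, so we only need \eqref{eq:joint}. We recall the argument of Bobkov and Nazarov \cite{BN}. The function
\[
v(s)=\Pr(|Y_i|\ge s\mbox{ for all }i\in J)=2^{|J|}\Pr(Y_i\ge s\mbox{ for all }i\in J)
\]
is log-concave on $[0,\infty)$, and $v(0)=1$. Two-dimensional marginals of $Y$ have bounded densities, so $v'(0+)=-\sum_{i\in J}g_i(0)$, where $g_i$ is the nonincreasing density of $|Y_i|$. Since $\Ex|Y_i|=1$, we have $g_i(0)\ge1/2$. Hence $v(s)\le e^{-s|J|/2}$, and \eqref{eq:joint} holds with $\kappa=5$.

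(ii) A union bound over the signs gives $\Pr(\sum_{i\in J}|Y_i|\ge\kappa|J|)\le2^{|J|}e^{-\kappa^2|J|/(4\beta)}$.

(iii) Let $Y=(Y_1,\ldots,Y_n)$ be uniform on the unconditional convex body $\{y\in(\R^m)^n\colon(|y_i|)_{i\le n}\in K\}$. Polar coordinates show that $(\ve_i|Y_i|^m)_{i\le n}$ has the law of $X$. If $|Y_i|\ge\kappa\Ex|Y_i|$, then $|Y_{ij}|\ge\kappa m^{-1/2}\Ex|Y_{ij}|$ for some $j\le m$. By the bound from (i), this happens for all $i\in J$ with probability at most $(me^{-\kappa/(2\sqrt m)})^{|J|}$.

(iv) Let the $Y_i$ be independent symmetric exponential variables and
\[
\vp_i(s):=\inf\{x\ge0\colon\Pr(|X_i|>x)\le e^{-s}\}.
\]
Then $\vp_i(|Y_i|)$ has the law of $|X_i|$. By Markov's inequality, $\vp_i(s)\le e\|X_i\|_s$ for $s\ge1$. By the Paley--Zygmund inequality there is $A=C(\alpha)\ge1$ with $\vp_i(Ap)\ge\|X_i\|_p/2$ for $p\ge2$. Thus for $s\ge2A$,
\[
\vp_i(2s)\le C(\alpha)\|X_i\|_{s/A}\le C(\alpha)\vp_i(s).
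\]
For $s<2A$ we have $\vp_i(2s)\le e\|X_i\|_{4A}\le C(\alpha)\Ex|X_i|$. So (i) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tail}]
Fix $t$ and let $N(x)=\|\sum t_i\ve_ix_i\|_p$. The $2p$-th and $p$-th moments of Bernoulli sums are comparable. Together with Theorem \ref{thm:pos} for the unconditional seminorm $N$, this gives
\[
\|\langle t,X\rangle\|_{2p}\le C\|N(X)\|_{2p}\le C(\alpha)\|N(X)\|_p=C(\alpha)\|\langle t,X\rangle\|_p.
\]
By the Paley--Zygmund inequality, for some $A=C(\alpha)$ and all $p\ge1$,
\[
\Pr\bigl(|\langle t,X\rangle|\ge\|\langle t,X\rangle\|_p/2\bigr)\ge e^{-Ap}.
\]

We conclude as in \cite{LS}. Assume that $T$ is finite and put $s_p=\max_{t\in T}\|\langle t,X\rangle\|_p$. If $s_1\ge2u$, the right-hand side of the claimed inequality is at least $Ke^{-A}\ge1$ for large $K$. If $s_p<2u$ for all $p$, the left-hand side vanishes for $K\ge2$. Otherwise $s_p=2u$ for some $p$, and the right-hand side is at least $e^{-Ap}$. By Theorem \ref{thm:main} and Markov's inequality, the left-hand side is at most $e^{-Ap}$ for large $K$.
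\end{proof}

\section{Comparison of weak and strong moments\\ implies the joint tail condition}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
We may assume $L\ge1$. Let $\tilde Y$ be $Y$ conditioned on a Euclidean ball of probability at least $1/2$, so large that $m_i:=\Ex\|\tilde Y\|_i\in[1/2,2]$ for all $i$. Apply \eqref{eq:ws} with $\vp_i(s)=\min\{s/m_i,\lambda\}$ and with $T$ the set of sign vectors supported on $J$. By Khintchine's inequality,
\begin{equation}\label{eq:nec}
\Bigl\|\sum_{i\in J}\min\{\|\tilde Y\|_i/m_i,\lambda\}\Bigr\|_p\le4L\bigl(|J|+\lambda\sqrt{p|J|}\bigr)\qquad\mbox{for }p\ge1.
\end{equation}

We now work with $\tilde Y$ and write $\|\cdot\|_i$ for the seminorm $\|\cdot\|_i/m_i$. Let $C_0\ge3$ be the constant of Lemma \ref{lem:z} for $\alpha=2$, and put $\lambda=8C_0L$. Take $z$ with $\Lambda^*(z)<\infty$ and let $J=\{i\colon\|z\|_i\ge\lambda\}$.

If $\Lambda^*(z)\le1$, then Lemma \ref{lem:z} with $\vp_i(s)=s$ and $p=1$ gives $\|z\|_i\le C_0$, so $J$ is empty. Otherwise take $p=\Lambda^*(z)$. Lemma \ref{lem:z} and \eqref{eq:nec} give
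\[
\lambda|J|\le4C_0L\bigl(|J|+\lambda\sqrt{p|J|}\bigr).
\]
In both cases $|J|\le\lambda^2\Lambda^*(z)$. Rescaling $z$, we obtain \eqref{eq:count} with $\kappa=\lambda^3$.

By the second part of Lemma \ref{lem:boost}, for every $J$ the probability that $\|\tilde Y\|_i\ge260\lambda^3$ for all $i\in J$ is at most $10^{-|J|}$. Returning to the original seminorms and letting the ball grow, we get \eqref{eq:joint} with $\kappa=520\lambda^3=CL^3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BN} S.~G. Bobkov and F.~L. Nazarov, \emph{On convex bodies and log-concave probability measures with unconditional basis}, Geometric Aspects of Functional Analysis, Lecture Notes in Math. 1807, Springer, 2003, 53--69.

\bibitem{DMS} S.~J. Dilworth and S.~J. Montgomery-Smith, \emph{The distribution of vector-valued Rademacher series}, Ann. Probab. \textbf{21} (1993), 2046--2052.

\bibitem{Hi} P.~Hitczenko, \emph{Domination inequality for martingale transforms of a Rademacher sequence}, Israel J. Math. \textbf{84} (1993), 161--178.

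\bibitem{HST} D.~M. Hua, A.~Song and S.~Tudose, \emph{On Talagrand's convexity conjecture}, arXiv:2605.10908.

\bibitem{La} R.~Lata{\l}a, \emph{Weak and strong moments of random vectors}, Banach Center Publ. \textbf{95} (2011), 115--121.

\bibitem{LS} R.~Lata{\l}a and M.~Strzelecka, \emph{Comparison of weak and strong moments for vectors with independent coordinates}, Mathematika \textbf{64} (2018), 211--229.

\bibitem{LW} R.~Lata{\l}a and J.~O. Wojtaszczyk, \emph{On the infimum convolution inequality}, Studia Math. \textbf{189} (2008), 147--187.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, 1991.

\bibitem{LV} L.~Lov\'asz and S.~Vempala, \emph{The geometry of logconcave functions and sampling algorithms}, Random Structures Algorithms \textbf{30} (2007), 307--358.

\bibitem{MNSZ} E.~Mossel, J.~Niles-Weed, N.~Sun and I.~Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.

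\bibitem{Pa} G.~Paouris, \emph{Concentration of mass on convex bodies}, Geom. Funct. Anal. \textbf{16} (2006), 1021--1049.

\bibitem{PP} J.~Park and H.~T. Pham, \emph{On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes}, Ann. of Math. \textbf{199} (2024), 1293--1321.

\bibitem{Zh} H.~Zhang, \emph{Weak and strong moments of log-concave measures}, arXiv:2611.18867.

\end{thebibliography}

\end{document}
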